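\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Graph coverings without a uniqueness theorem]{Graph coverings and
crossed products\\ without a uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A directed graph $E$ can be encoded in a $C^*$-algebra $C^*(E)$, where the
vertices become projections and the edges become partial isometries. The effect
on this algebra of passing to a covering graph is described by nonabelian
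duality. Deicke, Pask and Raeburn proved that for every connected covering
$p:F\to E$ there is a normal coaction of $\pi_1(E)$ on $C^*(E)$ whose crossed
product by the homogeneous space $\pi_1(E)/p_*\pi_1(F)$ is isomorphic to
$C^*(F)$ \cite[Theorem~3.2]{dpr}.

Here we give a short proof of their theorem, for arbitrary graphs, which uses
nothing about graph algebras or crossed products beyond the definitions.

The theorem grew out of the work of Kumjian and Pask on skew-product graphs
\cite{kp}, which Kaliszewski, Quigg and Raeburn recast in terms of coactions
\cite{kqr}. It has been extended to $k$-graphs, again by building on
\cite{kqr} (see \cite{pqr}), and the result for skew products by a group has
been extended further \cite{kq,bkq}. The proof in \cite{dpr} first identifies
$F$ with a relative skew product, and then draws its analytic content from the
gauge-invariant uniqueness theorem \cite[Theorem~2.1]{bhrs}. That theorem is
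applied once to show that the coaction is normal, and again, after the gauge
action has been carried over to the crossed product, to show that the natural
homomorphism $\Phi$ from $C^*(F)$ to the crossed product is injective. The
uniqueness theorem in turn rests on an analysis of the fixed-point algebra of
the gauge action, even in the short treatment \cite{kak}.

We keep the coaction and the homomorphism $\Phi$, and prove injectivity by
writing down a faithful representation of $C^*(F)$ which factors through
$\Phi$. Its faithfulness comes from a one-line recursion and an average over
$N$ consecutive integers; this is a much shortened relative of an amenability
argument of Exel \cite{exel1,exel2} (see Remarks~\ref{final}). So we need no
uniqueness theorem, gauge action or conditional expectation, and we do not even
need to know that the generators are nonzero. Normality requires no separate
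argument, being the special case of the identity covering.

In Section~\ref{sec-cosets} we attach a coset to each vertex of a covering
graph, and this is all the graph theory we need. In Section~\ref{sec-main} we
recall the definitions, state the theorem (Theorem~\ref{main}), and prove it.
The only estimate is in Lemma~\ref{shift}.

\section{Coverings and cosets}\label{sec-cosets}

We follow the conventions of \cite{dpr}. A \emph{walk} in a directed graph
$E=(E^0,E^1,r,s)$ is a vertex or a string $a_1\cdots a_n$ of edges $e$ and
reversed edges $e^{-1}$ with $r(a_k)=s(a_{k+1})$; it goes from $s(a_1)$ to
$r(a_n)$. It is \emph{reduced} if it contains no $ee^{-1}$ or $e^{-1}e$.
Concatenation followed by cancellation makes the reduced walks into a groupoid,
and $\pi_1(E,u)$ is the group of reduced walks from $u$ to $u$.

A \emph{covering} is a surjective graph morphism $p:F\to E$ which restricts to
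bijections $r^{-1}(z)\to r^{-1}(p(z))$ and $s^{-1}(z)\to s^{-1}(p(z))$ for all
$z\in F^0$. It is \emph{connected} if any two vertices of $F$ are joined by a
walk. A covering preserves reduced walks and their products, and so induces
homomorphisms $p_*:\pi_1(F,v)\to\pi_1(E,p(v))$. Working backwards one edge at a
time, we see that each reduced walk ending at $p(v)$ is the image of exactly
one reduced walk ending at $v$.

\begin{lem}\label{cosets}
Suppose $p:F\to E$ is a connected covering and $v\in F^0$, and write
$G=\pi_1(E,p(v))$ and $H=p_*\pi_1(F,v)$. Then there are a function
$c:E^1\to G$ and cosets $C_z\in G/H$, for $z\in F^0$, such that
\begin{enumerate}
\item[(a)] $z\mapsto C_z$ is a bijection of $p^{-1}(w)$ onto $G/H$ for each
$w\in E^0$, and
\item[(b)] $C_{s(f)}=c(p(f))\,C_{r(f)}$ for each $f\in F^1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w\in E^0$ choose any reduced walk $a_w$ from $p(v)$ to $w$, and for
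$z\in F^0$ let $B_z$ be the set of all reduced walks from $z$ to $v$. Put
\[
c(e)=a_{s(e)}\,e\,a_{r(e)}^{-1}\quad\text{and}\quad C_z=a_{p(z)}\,p(B_z).
\]
Since $F$ is connected there exists $b\in B_z$, and then $B_z=b\,\pi_1(F,v)$,
so $C_z$ is a left coset of $H$. The identity $B_{s(f)}=fB_{r(f)}$ gives (b).
By unique lifting, the sets $p(B_z)$ with $p(z)=w$ partition the reduced walks
from $w$ to $p(v)$. Multiplying by $a_w$ shows that the corresponding $C_z$
partition $G$, which is (a).
\end{proof}

\begin{rmk}\label{skew}
This is the classical description of coverings by voltages \cite{gt1}.
Conditions (a) and (b) amount to an identification of $F$ with the relative
skew product $E\times_c(G/H)$, as in \cite[Proposition~2.2]{dpr}, but we shall
only use the conditions themselves. Choosing the $a_w$ in a spanning tree gives
the function $c$ of \cite{dpr}.
\end{rmk}

\section{Graph algebras and crossed products}\label{sec-main}

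A \emph{Cuntz-Krieger $E$-family} consists of mutually orthogonal projections
$P_w$ ($w\in E^0$) and partial isometries $S_e$ ($e\in E^1$) with mutually
orthogonal ranges, such that $S_e^*S_e=P_{r(e)}$, $S_eS_e^*\leq P_{s(e)}$, and
the \emph{sum relation} $P_w=\sum_{s(e)=w}S_eS_e^*$ holds at each $w$ with
$0<|s^{-1}(w)|<\infty$. We write $\{s_e,p_w\}$ and $\{t_f,q_z\}$ for the
universal families which generate $C^*(E)$ and $C^*(F)$. The relations show
that the finite sums of distinct vertex projections form an approximate
identity.

Let $G$ be a discrete group, with canonical unitaries $i(g)\in C^*(G)$. Tensor
products are spatial, and nondegenerate homomorphisms are extended to
multiplier algebras without comment. A \emph{coaction} of $G$ on $A$ is an
injective nondegenerate homomorphism $\delta:A\to A\otimes C^*(G)$ with
$(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta$, where
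$\delta_G(i(g))=i(g)\otimes i(g)$. A pair $(\pi,\mu)$ of nondegenerate
representations of $A$ and $c_0(G)$ on $\HH$ is \emph{covariant} if
\begin{equation}\label{cov}
(\pi\otimes\id)(\delta(a))=W(\pi(a)\otimes1)W^*\quad\text{for $a\in A$,}
\end{equation}
where $W$ is the unitary $\sum_g\mu(\chi_g)\otimes i(g)$ in
$M(\KK(\HH)\otimes C^*(G))$. The crossed product $A\times_\delta G$ comes with
a universal covariant pair $(j_A,j_G)$ in its multiplier algebra: each
covariant $(\pi,\mu)$ is the composition of $(j_A,j_G)$ with a nondegenerate
representation $\pi\times\mu$ of $A\times_\delta G$ \cite[\S2]{rae}. The
coaction is \emph{normal} if some covariant pair has $\pi$ faithful, that is,
if $j_A$ is injective. For a subgroup $H$ of $G$ we define, as in \cite{dpr},
\[
A\times_\delta(G/H)=\clsp\{j_A(a)j_G(\chi_C):a\in A,\ C\in G/H\}
\subset M(A\times_\delta G).
\]

Any function $c:E^1\to G$ gives a Cuntz-Krieger family
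$\{s_e\otimes i(c(e)),p_w\otimes1\}$, and hence a nondegenerate homomorphism
$\delta_c:C^*(E)\to C^*(E)\otimes C^*(G)$. This is the coaction of \cite{kqr}:
the coaction identity holds on generators, and applying the trivial
representation of $G$ in the second factor gives a left inverse. We call the
elements $p_w$, $s_e$, $s_e^*$ \emph{letters}, of \emph{degrees} $1$, $c(e)$,
$c(e)^{-1}$. A \emph{word} is a product of letters, and its degree is the
product of their degrees. Thus $\delta_c(x)=x\otimes i(g)$ for a word $x$ of
degree $g$. The following test for covariance is standard
(cf.\ \cite{quigg}, \cite[Lemma~3.1]{dpr}).

\begin{lem}\label{test}
Nondegenerate representations $\pi$ of $C^*(E)$ and $\mu$ of $c_0(G)$ on $\HH$
are covariant for $\delta_c$ if and only if each generator $x=p_w$ or $s_e$,
of degree $g$ say, satisfies
\begin{equation}\label{commute}
\pi(x)\mu(\chi_C)=\mu(\chi_{gC})\pi(x)\quad\text{for all $C\subset G$.}
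\end{equation}
In that case \eqref{commute} holds for every word $x$ of degree $g$.
\end{lem}

\begin{proof}
For a word $x$ of degree $g$, equation \eqref{cov} reads
$(\pi(x)\otimes i(g))W=W(\pi(x)\otimes1)$. Since $\sum_k\mu(\chi_k)=1$, this is
equivalent to
\[
\mu(\chi_k)\pi(x)\mu(\chi_l)\otimes\big(i(gl)-i(k)\big)=0
\quad\text{for all $k,l\in G$.}
\]
So it says that $\pi(x)$ maps each $\mu(\chi_l)\HH$ into $\mu(\chi_{gl})\HH$,
which is \eqref{commute}. Both sides of \eqref{cov} are homomorphisms in $a$,
so it is enough to check it on generators.
\end{proof}

We can now state the theorem of Deicke, Pask and Raeburn.

\begin{thm}\label{main}
Suppose $p:F\to E$ is a connected covering of directed graphs and $v\in F^0$.
Then $C^*(E)$ carries a normal coaction $\delta$ of $\pi_1(E,p(v))$ for which
\[
C^*(F)\cong C^*(E)\times_\delta\big(\pi_1(E,p(v))/p_*\pi_1(F,v)\big).
\]
\end{thm}

The next lemma takes the place of the uniqueness theorem. We denote the usual
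basis vectors of an $\ell^2$-space by $\varepsilon_n$, and the bilateral shift
$\varepsilon_n\mapsto\varepsilon_{n+1}$ on $\ell^2(\Z)$ by $U$.

\begin{lem}\label{shift}
Suppose $C^*(F)\subset B(\HH)$, $\{T_f,Q_z\}$ is a Cuntz-Krieger $F$-family on
a Hilbert space $\LL$, and $V_0:\HH\to\LL$ is an isometry such that
\[
V_0q_z=Q_zV_0\quad\text{and}\quad V_0t_ft_f^*=T_fT_f^*V_0
\quad\text{for $z\in F^0$, $f\in F^1$.}
\]
Then the representation $\rho$ of $C^*(F)$ on $\LL\otimes\ell^2(\Z)$ given by
$\rho(t_f)=T_f\otimes U$ and $\rho(q_z)=Q_z\otimes1$ is faithful.
\end{lem}

\begin{proof}
Infinite sums are taken in the strong operator topology. The projection
$D=1-\sum_ft_ft_f^*$ commutes with each $q_z$, and
$T_f^*V_0D=T_f^*V_0t_ft_f^*D=0$. We define isometries $V_n:\HH\to\LL$ which
intertwine each $q_z$ with $Q_z$ by
\begin{equation}\label{recursion}
V_{n+1}=V_0D+\sum_{f\in F^1}T_fV_nt_f^*.
\end{equation}
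Indeed, if $V_n$ is such an isometry, then $V_n^*T_f^*T_fV_n=q_{r(f)}$, so the
summands are partial isometries with initial projections $D$ and $t_ft_f^*$.
These projections add up to $1$ and the summands have mutually orthogonal
ranges, so the sum converges to an isometry. It intertwines $q_z$ with $Q_z$
because every summand does. Multiplying \eqref{recursion} by $t_f$ on the
right, or by $T_f^*$ on the left, leaves a single term:
\[
V_{n+1}t_f=T_fV_n\quad\text{and}\quad T_f^*V_{n+1}=V_nt_f^*.
\]

Now define isometries $J_N:\HH\to\LL\otimes\ell^2(\Z)$ by
$J_Nh=N^{-1/2}\sum_{n=1}^NV_nh\otimes\varepsilon_n$. Then
$\rho(q_z)J_N=J_Nq_z$, while
\[
\rho(t_f)J_Nh=\frac1{\sqrt N}\sum_{n=2}^{N+1}V_nt_fh\otimes\varepsilon_n
\quad\text{and}\quad
\rho(t_f^*)J_Nh=\frac1{\sqrt N}\sum_{n=0}^{N-1}V_nt_f^*h\otimes\varepsilon_n.
\]
These sums differ from $J_Nt_fh$ and $J_Nt_f^*h$ in two terms, each of norm at
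most $N^{-1/2}\|h\|$. So $\|\rho(a)J_N-J_Na\|\to0$ for $a=q_z$, $t_f$ and
$t_f^*$. The elements $a$ with this property form a closed subalgebra, which
must therefore be all of $C^*(F)$. Hence
$\|a\|=\lim_N\|\rho(a)J_N\|\leq\|\rho(a)\|$ for every $a$.
\end{proof}

Both assertions of Theorem~\ref{main} will come from the following theorem.

\begin{thm}\label{general}
Let $p:F\to E$ be a covering and $H$ a subgroup of a group $G$. Suppose that
$c:E^1\to G$ and the cosets $C_z\in G/H$ satisfy \textup{(a)} and \textup{(b)}
of Lemma~\ref{cosets}, and write $A=C^*(E)$. Then there is an isomorphism
$\Phi$ of $C^*(F)$ onto $A\times_{\delta_c}(G/H)$ which takes $q_z$ and $t_f$
to
\[
\hat q_z=j_A(p_{p(z)})j_G(\chi_{C_z})\quad\text{and}\quad
\hat t_f=j_A(s_{p(f)})j_G(\chi_{C_{r(f)}}).
\]
\end{thm}

\begin{proof}
Representing $A\times_{\delta_c}G$ faithfully shows that \eqref{commute} holds
for $(j_A,j_G)$; we omit the symbols $j_A$ and $j_G$ in calculations. In
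particular, $p_w$ and $s_es_e^*$ commute with every $\chi_C$. For $e=p(f)$,
\eqref{commute} and (b) give
\[
\hat t_f^*\hat t_f=p_{r(e)}\chi_{C_{r(f)}}=\hat q_{r(f)}\quad\text{and}\quad
\hat t_f\hat t_f^*=s_es_e^*\chi_{C_{s(f)}}\leq\hat q_{s(f)}.
\]
By (a), a vertex $z$ is determined by $(p(z),C_z)$, and hence an edge $f$ is
determined by $(p(f),C_{s(f)})$. So the projections $\hat q_z$ are mutually
orthogonal, as are the $\hat t_f\hat t_f^*$. Since $p$ matches $s^{-1}(z)$ with
$s^{-1}(p(z))$, the sum relation at $z$ is the sum relation at $p(z)$
multiplied by $\chi_{C_z}$. Thus $\{\hat t_f,\hat q_z\}$ is a Cuntz-Krieger
$F$-family, and defines a homomorphism $\Phi$ into $M(A\times_{\delta_c}G)$.

By (a) and the covering property, the elements $\hat q_z$, $\hat t_f$ and
$\hat t_f^*=s_{p(f)}^*\chi_{C_{s(f)}}$ are precisely the products $x\chi_C$ in
which $x$ is a letter and $C\in G/H$. If $y$ is a word of degree $g$ and
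$C,C'\in G/H$, then $(x\chi_{C'})(y\chi_C)$ is $xy\chi_C$ when $C'=gC$, and is
$0$ otherwise. So the algebra which these elements generate is spanned by the
$y\chi_C$ with $y$ a word and $C\in G/H$, and the range of $\Phi$ is its
closure $A\times_{\delta_c}(G/H)$.

For injectivity, let $C^*(F)$ act faithfully and nondegenerately on $\HH$, let
$\lambda$ be the left regular representation of $G$, and put
\[
\LL=\bigoplus_{z\in F^0}q_z\HH\otimes\ell^2(C_z)\subset\HH\otimes\ell^2(G).
\]
By (b), $\LL$ reduces the Cuntz-Krieger $F$-family
$\{t_f\otimes\lambda_{c(p(f))},q_z\otimes1\}$; let $\{T_f,Q_z\}$ be the
restriction. Pick $g_z\in C_z$, and set $V_0h=h\otimes\varepsilon_{g_z}$ for
$h\in q_z\HH$. Since $Q_z$ and $T_fT_f^*$ are the restrictions of
$q_z\otimes1$ and $t_ft_f^*\otimes1$, Lemma~\ref{shift} applies, and gives a
faithful representation $\rho$ on $\LL\otimes\ell^2(\Z)$. It remains to factor
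$\rho$ through $\Phi$.

To do this, we sum over the fibres of $p$:
\[
P_w=\sum_{p(z)=w}\rho(q_z)\quad\text{and}\quad S_e=\sum_{p(f)=e}\rho(t_f).
\]
Because $r$ maps $p^{-1}(e)$ bijectively onto $p^{-1}(r(e))$, the terms of
$S_e$ have orthogonal initial spaces as well as orthogonal ranges. So the sum
converges strongly, with $S_e^*S_e=P_{r(e)}$ and
$S_eS_e^*=\sum_{p(f)=e}\rho(t_ft_f^*)\leq P_{s(e)}$. Distinct fibres give
orthogonal projections, and adding the sum relations at the vertices over $w$
gives the sum relation at $w$. Thus $\{S_e,P_w\}$ is a Cuntz-Krieger $E$-family
with $\sum_wP_w=1$, and defines a nondegenerate representation $\pi$ of $A$.
Let $\mu$ be the representation of $c_0(G)$ on $\LL\otimes\ell^2(\Z)$ by
multiplication in the $G$-variable. Since $P_w$ fixes this variable and $S_e$
translates it by $c(e)$, Lemma~\ref{test} shows that $(\pi,\mu)$ is covariant.
The cosets attached to the vertices in one fibre are disjoint, so
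\[
P_{p(z)}\mu(\chi_{C_z})=\rho(q_z),\quad\text{and hence}\quad
S_{p(f)}\mu(\chi_{C_{r(f)}})=S_{p(f)}\rho(q_{r(f)})=\rho(t_f).
\]
Therefore $(\pi\times\mu)\circ\Phi=\rho$, and $\Phi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $G$, $H$, $c$ and $C_z$ from Lemma~\ref{cosets}, and let
$\delta=\delta_c$. Theorem~\ref{general} gives the isomorphism. That theorem
also applies to the identity covering of $E$, with the same $c$, with $G$ as
the subgroup, and with every $C_z$ equal to $G$. In this case $\Phi=j_A$, so
$j_A$ is injective and $\delta$ is normal.
\end{proof}

\begin{rmks}\label{final}
(a) For any $c:E^1\to G$ and any subgroup $H$, the relative skew product
$E\times_c(G/H)$ of \cite{dpr} satisfies the hypotheses of
Theorem~\ref{general} with $C_{(w,gH)}=gH$. So we have also proved
\cite[Theorem~3.4]{dpr}, and that every $\delta_c$ is normal.

(b) The averaging in Lemma~\ref{shift} is modelled on Exel's proofs of the
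approximation property in \cite[Theorem~6.6]{exel1} and \cite[\S3]{exel2}. If
$\lambda$ is the regular representation of the free group on $F^1$,
$T_f=t_f\otimes\lambda_f$ and $V_0h=h\otimes\varepsilon_1$, then the
coefficients of $V_n$ are the projections $b_n(\alpha)$ of \cite{exel2}. Exel
takes square roots of their averages and estimates the effect on an arbitrary
word. In our argument the extra factor $\ell^2(\Z)$ makes the terms of $J_N$
orthogonal, so there are no operator square roots, and only the generators
have to be tested. The recursion \eqref{recursion} is of the kind familiar from
Cuntz's work on endomorphisms of $\mathcal{O}_n$ \cite{cuntz}. Summing over
fibres to obtain a Cuntz-Krieger family for the base graph is a device from
\cite[\S3]{kqr}.
\end{rmks}

\end{document}
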